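\documentclass[12pt]{article}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{lemma}[definition]{Lemma}
\theoremstyle{definition}
\newtheorem{rmk}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\q}{\boldsymbol q}
\newcommand{\wt}[1]{\widetilde{#1}}
\newcommand{\CC}{\mathbb C}
\newcommand{\II}{\mathbb I}
\newcommand{\fh}{\mathfrak h}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\slsh}{\mathrm{sl}}
\newcommand{\scsh}{\mathrm{sc}}

\title{\textsf{Commuting traces for the twisted\\ dynamical reflection algebra: a short proof}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the commuting trace theorem for the dynamical reflection algebra of Avan and Ragoucy. The exchange relation and its dual are multiplied entry by entry and summed between shift operators. The two sides then become the two products of the traces. The original statement omits a shift in two of the dual structure matrices. We restore it, and show by a counterexample that it is needed.
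\end{abstract}

\centerline{MSC: 81R12, 16T25}
\centerline{Keywords: Reflection algebras; Dynamical algebras; Commuting traces}

\section{Introduction}

Integrable systems with boundaries are built on the reflection equation of Cherednik \cite{Ch} and Sklyanin \cite{Sk}, which Freidel and Maillet \cite{FM} generalized to
\begin{equation}\label{eq:FM}
A_{12}\,K_1\,B_{12}\,K_2=K_2\,C_{12}\,K_1\,D_{12}\,.
\end{equation}
Given $K$ and a solution $K^+$ of a dual relation, the traces $\Tr(K\,K^{+\,t})$ commute.

Three extensions of \eqref{eq:FM} involve a dynamical parameter $\q$. The boundary algebra comes from face models \cite{BPO}, and the semi-dynamical algebra from the Ruijsenaars--Schneider model \cite{ACF,NAR}. Their traces were constructed in \cite{NADR}; see also \cite{NA}. The third one, of twisted Yangian type, is due to Avan and Ragoucy \cite{AR}:
\begin{equation}\label{eq:RE}
A_{12}\,K_1(\q-h^{(2)})\,B_{12}\,K_2(\q+h^{(1)})
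=K_2(\q-h^{(1)})\,C_{12}\,K_1(\q+h^{(2)})\,D_{12}\,.
\end{equation}
Its use for integrable systems rests on Theorem 4.1 of \cite{AR}, which asserts that the difference operators
\begin{equation}\label{eq:H}
H_j=\Tr_j\Big(e^{\partial_j}\,K_j(\q)\,e^{\partial_j}\,K^+_j(\q)^t\Big)
\end{equation}
commute. For the proof, \cite{AR} refers to a lengthy computation made in \cite{Na} for a different algebra, to be repeated with other signs.

We give here a complete proof in about a page. It rests on the pairing
\begin{equation}\label{eq:pair}
\langle X,Y\rangle=\sum_{u,v}\tau_u\,X_{uv}(\q)\,Y_{uv}(\q)\,\tau_v\,,
\end{equation}
where $\tau_u$ shifts $\q$ by the weight of the basis vector $u$. Pairing \eqref{eq:RE} with its dual gives $H_1H_2$ on the left and $H_2H_1$ on the right. The outer factors $\tau_u,\tau_v$ absorb the shifts in \eqref{eq:RE}, and each structure matrix cancels against its dual. We therefore need neither cyclicity of the trace nor any rule for transposing products that contain shift operators.

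The order of the cancellations is Sklyanin's \cite{Sk}. Without dynamical parameter, the idea of contracting the relation with its dual is found in \cite{FM,KS}, and Vlaar \cite{Vl} showed that unitarity and crossing symmetry can be dispensed with. A graphical version for face models is given in \cite{BPO}, and the trace of the boundary algebra is written entrywise in \cite{NA}. Our contribution is to carry out the whole dynamical argument with \eqref{eq:pair}, which makes it as short as the non-dynamical one.

One correction to the statement is necessary. Theorem 4.1 of \cite{AR} defines the dual matrices $\wt B,\wt C$ by the non-dynamical formulas, and read in this way it is false. A line shift must be inserted in these two formulas. The shifted matrices are the ones that \cite{AR} itself writes down in Corollary 4.2, so we regard the omission as a misprint. We prove the corrected theorem in full generality.

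Section \ref{sec:dual} defines the dual relation, and section \ref{sec:traces} contains the proof. Section \ref{sec:ext} treats the twisted Yangian reduction and the other two dynamical algebras. The counterexample to the unshifted statement is given in section \ref{sec:ex}.

\section{The exchange algebra and its dual}\label{sec:dual}

Let $\fh$ be the Cartan algebra, $\q\in\fh^*$, and let $\mu$ be the shift scale. The auxiliary spaces $V_1,V_2$ are finite-dimensional diagonalizable $\fh$-modules, not necessarily isomorphic, with fixed bases of weight vectors. For a loop space $V_j\otimes\CC[[z_j]]$ the trace is taken over $V_j$ only. The spectral parameters $z_j$ are then spectators, and we do not write them.

For a basis vector $a$ we denote by $\bar a$ its weight multiplied by $\mu$. The operator $e^{\partial_j}$ is the diagonal matrix whose entries are the commuting shifts $\tau_a$, where
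\begin{equation}\label{eq:tau}
\tau_a\,F(\q)=F(\q+\bar a)\,\tau_a\,.
\end{equation}
In $K_1(\q\pm h^{(2)})$, the symbol $h^{(2)}$ takes the value $\bar c$ on the basis vector $c$ of $V_2$, and similarly for $h^{(1)}$. For a basis vector $u=ac$ of $V_1\otimes V_2$ we put $\tau_u=\tau_a\tau_c$. Unwritten arguments are equal to $\q$.

The structure matrices have $\CC$-valued entries and obey the zero-weight conditions of \cite{AR}:
\begin{equation}\label{eq:zw}
[h^{(1)}+h^{(2)},A]=[h^{(1)}+h^{(2)},D]=0\,,\qquad
[h^{(1)}-h^{(2)},B]=[h^{(1)}-h^{(2)},C]=0\,.
\end{equation}
Their Yang--Baxter equations and unitarity relations will not be used.

The entries of $K_j$ and $K_j^+$ are operator-valued functions of $\q$. As usual \cite{Sk,NADR}, $K$ and $K^+$ act on different quantum spaces, either of which may be trivial. Thus the entries of $K_j$ commute with those of $K_k^+$, whatever their arguments.

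The line and column shifts of a matrix are
\[
(X^{\slsh})_{ab}(\q)=X_{ab}(\q+\bar a)\,,\qquad
(X^{\scsh})_{ab}(\q)=X_{ab}(\q+\bar b)\,.
\]
On a tensor product, a subscript indicates the space concerned.

\begin{definition}\label{def:dual}
The dual structure matrices are defined by
\begin{gather}
\wt A=(A^{-1})^{t_1t_2}\,,\qquad \wt D=(D^{t_1t_2})^{-1}\,,\label{eq:AD}\\
\wt B^{\,\slsh_2}=\Big(\big((B^{\slsh_2})^{t_2}\big)^{-1}\Big)^{t_1}\,,\qquad
\wt C^{\,\slsh_1}=\Big(\big((C^{\slsh_1})^{t_1}\big)^{-1}\Big)^{t_2}\,,\label{eq:BC}
\end{gather}
the inverses being assumed to exist. With $M_j=(K_j^+)^{\scsh}$, the dual relation is
\begin{equation}\label{eq:DRE}
\wt A_{12}\,M_1(\q-h^{(2)})\,\wt B_{12}\,M_2(\q+h^{(1)})
=M_2(\q-h^{(1)})\,\wt C_{12}\,M_1(\q+h^{(2)})\,\wt D_{12}\,.
\end{equation}
\end{definition}

\begin{rmk}
The superscripts $\slsh_1,\slsh_2$ in \eqref{eq:BC} are the only difference from \cite[Theorem 4.1]{AR}. They have no effect if $B$ and $C$ are diagonal or independent of $\q$.
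\end{rmk}

\section{Commuting traces}\label{sec:traces}

We first write Definition \ref{def:dual} in components.

\begin{lemma}\label{lem:cancel}
One has
\begin{align}
\sum_u\tau_u\,A_{uw}\,\wt A_{uw'}
&=\delta_{ww'}\,\tau_w
=\sum_v D_{wv}\,\wt D_{w'v}\,\tau_v\,,\label{eq:outer}\\
\sum_{b,c}\tau_c\,B_{ec,bf}\,\wt B_{e'c,bf'}\,\tau_b
&=\delta_{ee'}\delta_{ff'}\,\tau_e\tau_f
=\sum_{a,d}\tau_a\,C_{af,ed}\,\wt C_{af',e'd}\,\tau_d\,.\label{eq:inner}
\end{align}
\end{lemma}

\begin{proof}
By \eqref{eq:zw}, $\tau_u=\tau_w$ whenever $A_{uw}\ne0$. The shift can therefore be taken out of the first sum, which leaves $(A^{-1}A)_{w'w}$. The sum for $D$ leaves $(DD^{-1})_{ww'}$ in the same way.

Likewise $\tau_c\tau_b=\tau_e\tau_f$ whenever $B_{ec,bf}\neq0$. The sum for $B$ is therefore
\[
\sum_{b,c}B_{ec,bf}(\q+\bar c)\,\wt B_{e'c,bf'}(\q+\bar c)\;\tau_e\tau_f
=\Big((B^{\slsh_2})^{t_2}\,(\wt B^{\,\slsh_2})^{t_1}\Big)_{ef,e'f'}\,\tau_e\tau_f\,,
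\]
and the matrix in brackets is the identity by \eqref{eq:BC}. Exchanging the two spaces gives the sum for $C$.
\end{proof}

\begin{theorem}\label{th:main}
Let $K_1,K_2$ obey \eqref{eq:RE}, and let $K^+_1,K^+_2$ obey the dual relation \eqref{eq:DRE}. Then the operators \eqref{eq:H} commute: $H_1H_2=H_2H_1$.
\end{theorem}

\begin{proof}
Write $K,M$ for the matrices attached to $V_1$, and $K',M'$ for those attached to $V_2$. By \eqref{eq:tau},
\[
H_1=\sum_{a,b}\tau_aK_{ab}\,\tau_bK^+_{ab}=\sum_{a,b}\tau_aK_{ab}M_{ab}\,\tau_b\,,
\qquad
H_2=\sum_{c,d}\tau_cK'_{cd}M'_{cd}\,\tau_d\,.
\]
Relation \eqref{eq:RE} reads $AX=X'D$, with
\begin{align*}
X_{ac,bd}&=\sum_{e,f}K_{ae}(\q-\bar c)\,B_{ec,bf}\,K'_{fd}(\q+\bar b)\,,\\
X'_{ac,bd}&=\sum_{e,f}K'_{cf}(\q-\bar a)\,C_{af,ed}\,K_{eb}(\q+\bar d)\,.
\end{align*}
The dual relation reads $\wt AY=Y'\wt D$, where $Y,Y'$ are given by the same expressions in $M,M',\wt B,\wt C$. We pair the two relations by \eqref{eq:pair}. The matrices $A$ and $D$ cancel by \eqref{eq:outer}, so that
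\begin{equation}\label{eq:key}
\langle X,Y\rangle=\langle AX,\wt AY\rangle=\langle X'D,Y'\wt D\rangle=\langle X',Y'\rangle\,.
\end{equation}
It remains to compute the two ends. In the sums below all indices are summed. Since the entries of $K'$ commute with those of $M$,
\begin{align*}
\langle X,Y\rangle
&=\sum\tau_a\tau_c\,(K_{ae}M_{ae'})(\q-\bar c)\;B_{ec,bf}\,\wt B_{e'c,bf'}\;(K'_{fd}M'_{f'd})(\q+\bar b)\,\tau_b\tau_d\\
&=\sum\tau_a\,K_{ae}M_{ae'}\,\big(\tau_c\,B_{ec,bf}\,\wt B_{e'c,bf'}\,\tau_b\big)\,K'_{fd}M'_{f'd}\,\tau_d\\
&=\sum\tau_a\,K_{ae}M_{ae}\,\tau_e\;\tau_f\,K'_{fd}M'_{fd}\,\tau_d\;=\;H_1H_2\,.
\end{align*}
The second line uses \eqref{eq:tau} and the third uses \eqref{eq:inner}. In the same way,
\[
\langle X',Y'\rangle
=\sum\tau_c\,K'_{cf}M'_{cf'}\,\big(\tau_a\,C_{af,ed}\,\wt C_{af',e'd}\,\tau_d\big)\,K_{eb}M_{e'b}\,\tau_b=H_2H_1\,.
\]
Hence \eqref{eq:key} is the required identity.
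\end{proof}

\begin{rmk}
Both uses of the theorem in \cite{AR} are covered. Two copies of a loop space give $[H(z_1),H(z_2)]=0$. Taking tensor powers for $V_1$ and $V_2$ gives the commutation of the traces of fused solutions.
\end{rmk}

\section{Reductions and extensions}\label{sec:ext}

Nothing below is needed for Theorem \ref{th:main}. We first compare Definition \ref{def:dual} with the twisted Yangian realization of \cite{AR}, in which $B$ and $C$ are built from $A$ and a function $\varphi$ of the spectral parameter.

\begin{corollary}\label{cor:tw}
Suppose that $B_{12}(z_1,z_2)=\big(A_{12}^{t_1}(\varphi(z_1),z_2)\big)^{\scsh_1}$ and $C_{12}=B_{21}$, with $A$ invertible. Then the inverses in \eqref{eq:BC} exist, and
\begin{equation}\label{eq:tw}
\wt B_{12}(z_1,z_2)=\big(\wt A_{12}^{\,t_1}(\varphi(z_1),z_2)\big)^{\scsh_1}\,,\qquad \wt C_{12}=\wt B_{21}\,.
\end{equation}
\end{corollary}

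\begin{proof}
The hypothesis is $B_{ec,bf}(\q)=A_{bc,ef}(\q+\bar b)$, with $A$ taken at $(\varphi(z_1),z_2)$. So the $(ef,bc)$ entry of $(B^{\slsh_2})^{t_2}$ is $A_{bc,ef}(\q+\bar b+\bar c)$. This matrix is $A^{t_1t_2}$ with each block of fixed total weight shifted by that weight. Inverting block by block gives $\wt B_{ec,bf}(\q+\bar c)=\wt A_{bc,ef}(\q+\bar b+\bar c)$, which is the first formula. The second follows from the symmetry of \eqref{eq:BC}.
\end{proof}

\begin{rmk}
Formulas \eqref{eq:tw} are those of \cite[Corollary 4.2]{AR}. They fail if the shifts in \eqref{eq:BC} are dropped. Indeed, take the rational matrix $B$ of \cite[section 7]{AR} with $n=2$, and put $y=q_1-q_2$. The nontrivial block of $B^{t_2}$ has determinant $(y^2+\mu^2)/(y^2-\mu^2)$. The unshifted $\wt B$ then has poles at $y=\pm i\mu$, whereas \eqref{eq:tw} has poles only at $y=\pm\mu$.
\end{rmk}

The proof also applies to the two-parameter family of \cite[section 2]{AR},
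\begin{multline}\label{eq:eps}
A_{12}\,K_1(\q-\epsilon_Rh^{(2)})\,B_{12}\,K_2(\q+\epsilon_Lh^{(1)})\\
=K_2(\q-\epsilon_Rh^{(1)})\,C_{12}\,K_1(\q+\epsilon_Lh^{(2)})\,D_{12}\,.
\end{multline}
Here $A$, $B$, $C$ and $D$ commute respectively with
\[
\epsilon_R(h^{(1)}+h^{(2)}),\quad \epsilon_Lh^{(1)}-\epsilon_Rh^{(2)},\quad
\epsilon_Rh^{(1)}-\epsilon_Lh^{(2)},\quad \epsilon_L(h^{(1)}+h^{(2)})\,.
\]

\begin{corollary}\label{cor:eps}
In Definition \ref{def:dual}, multiply the line shifts by $\epsilon_R$ and the column shift by $\epsilon_L$. If $K$ obeys \eqref{eq:eps}, and $M$ obeys \eqref{eq:eps} with the dual structure matrices, then the operators
$\Tr_j\big(e^{\epsilon_R\partial_j}K_j\,e^{\epsilon_L\partial_j}K_j^{+\,t}\big)$, $j=1,2$, commute.
\end{corollary}

\begin{proof}
In section \ref{sec:traces}, multiply the weight by $\epsilon_R$ for every line index of $K,K',M,M'$, and by $\epsilon_L$ for every column index. The four commutation conditions are exactly the equalities between shifts used in Lemma \ref{lem:cancel}. The rest is unchanged.
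\end{proof}

The values $(\epsilon_L,\epsilon_R)=(1,-1)$ and $(1,0)$ give the boundary and the semi-dynamical algebra, whose traces are those of \cite{NADR,NA}.

\section{An example}\label{sec:ex}

We now show that Theorem \ref{th:main} fails without the shifts in \eqref{eq:BC}, even when all the consistency conditions of \cite{AR} hold. Take $V_1=V_2=\CC^2$, $h_i=E_{ii}$ and $\mu=1$, so that $\tau_i$ increases $q_i$ by $1$. Put
\[
s=2^{-q_1}\,,\qquad x=\tfrac12(q_1-q_2)\,,\qquad P=E_{11}\,,\qquad N=E_{12}\,,
\]
and
\[
A=D=\II\otimes\II\,,\qquad B_{12}=C_{12}=2^{P_1P_2}+s\,N_1N_2\,.
\]
Conditions \eqref{eq:zw}, unitarity and $C_{12}=B_{21}$ are clear. Since $A=D=\II\otimes\II$, the Yang--Baxter equations of \cite{AR} only require the following two products to be symmetric in the spaces $1$ and $2$. They are symmetric, because $PN=N$ and $NP=N^2=0$ give
\begin{align*}
B_{13}(\q)\,B_{23}(\q+h^{(1)})&=2^{(P_1+P_2)P_3}+s\,(N_1+N_2)N_3\,,\\
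C_{13}(\q-h^{(2)})\,C_{23}(\q)&=2^{(P_1+P_2)P_3}+s\,(2^{P_2}N_1+2^{P_1}N_2)N_3\,.
\end{align*}
The dual matrices are $\wt A=\wt D=\II\otimes\II$ and
\[
\wt B_{12}=\wt C_{12}=2^{-P_1P_2}-\tfrac12\,\rho\,s\,N_1^tN_2^t\,,
\]
where $\rho=1$ for \eqref{eq:BC} and $\rho=2$ for the unshifted formulas. In the notation of section \ref{sec:traces}, take
\[
K=\begin{pmatrix}s&sx\\0&0\end{pmatrix},\quad
K'=\begin{pmatrix}s&0\\1&0\end{pmatrix},\quad
M=\begin{pmatrix}s^{-1}&s^{-1}\\0&0\end{pmatrix},\quad
M'=\begin{pmatrix}s^{-1}&0\\\rho x&0\end{pmatrix}.
\]
Only the entries $(1c,b1)$ of $X,X',Y,Y'$ are nonzero. Arranging them with line index $c$ and column index $b$, we find
\begin{align*}
X_{1c,b1}=X'_{1c,b1}&:\quad\begin{pmatrix}2s^2&(2x+1)s^2\\ s&(x+\frac12)s\end{pmatrix},\\
Y_{1c,b1}=Y'_{1c,b1}&:\quad\frac1{2s}\begin{pmatrix}s^{-1}&s^{-1}\\ \rho(2x-1)&\rho(2x-1)\end{pmatrix}.
\end{align*}
The off-diagonal part of $B$ contributes $2s^2$ to $X_{11,21}$, and that of $\wt B$ contributes $-\rho/s$ to $Y_{12,11}$. Every other entry consists of a single term. So \eqref{eq:RE} and \eqref{eq:DRE} hold for either value of $\rho$. The traces are
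\[
H_1=\tau_1^2+(x+\tfrac12)\,\tau_1\tau_2\,,\qquad
H_2=\tau_1^2+\rho\,(x-\tfrac12)\,\tau_1\tau_2\,.
\]
Since $\tau_1\tau_2$ commutes with $x$ and $[\tau_1^2,x]=\tau_1^2$, we obtain
\begin{equation}
[H_1,H_2]=(\rho-1)\,\tau_1^3\tau_2\,.
\end{equation}
This vanishes for the dual matrices of Definition \ref{def:dual}, but not for the unshifted ones.

\begin{rmk}
The same failure occurs for a single family depending on a spectral parameter. Let $\xi,\xi',\eta,\eta'$ be the matrix $N$ acting on the four factors of a quantum space $(\CC^2)^{\otimes4}$. Put $K(z)=\xi K+z\,\xi'K'$ and $M(z)=\eta M+z\,\eta'M'$. Since these four operators commute and have square zero, both exchange relations hold for all $z_1,z_2$, and
\[
[H(z_1),H(z_2)]=(z_2^2-z_1^2)\,(\rho-1)\,\xi\xi'\eta\eta'\,\tau_1^3\tau_2\,.
\]
\end{rmk}

\begin{thebibliography}{99}

\bibitem{Ch} I.~V. Cherednik, \emph{Factorizing particles on a half-line and root systems}, Theor. Math. Phys. \textbf{61} (1984) 977.

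\bibitem{Sk} E.~K. Sklyanin, \emph{Boundary conditions for integrable quantum systems}, J. Phys. A \textbf{21} (1988) 2375.

\bibitem{FM} L. Freidel and J.-M. Maillet, \emph{Quadratic algebras and integrable systems}, Phys. Lett. B \textbf{262} (1991) 278.

\bibitem{BPO} R.~E. Behrend, P.~A. Pearce and D.~L. O'Brien, \emph{Interaction-round-a-face models with fixed boundary conditions: the ABF fusion hierarchy}, J. Stat. Phys. \textbf{84} (1996) 1, \texttt{hep-th/9507118}.

\bibitem{ACF} G.~E. Arutyunov, L.~O. Chekhov and S.~A. Frolov, \emph{R-matrix quantization of the elliptic Ruijsenaars--Schneider model}, Commun. Math. Phys. \textbf{192} (1998) 405.

\bibitem{NAR} Z. Nagy, J. Avan and G. Rollet, \emph{Construction of dynamical quadratic algebras}, Lett. Math. Phys. \textbf{67} (2004) 1, \texttt{math/0307026}.

\bibitem{NADR} Z. Nagy, J. Avan, A. Doikou and G. Rollet, \emph{Commuting quantum traces for quadratic algebras}, J. Math. Phys. \textbf{46} (2005) 083516, \texttt{math/0403246}.

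\bibitem{NA} Z. Nagy and J. Avan, \emph{Spin chains from dynamical quadratic algebras}, \texttt{math/0501029}.

\bibitem{AR} J. Avan and E. Ragoucy, \emph{A new dynamical reflection algebra and related quantum integrable systems}, \texttt{arXiv:1106.3264}. Statements and numbering refer to the arXiv text.

\bibitem{Na} Z. Nagy, PhD thesis, Universit\'e de Cergy-Pontoise. Cited here through \cite{AR}.

\bibitem{KS} P.~P. Kulish and R. Sasaki, \emph{Covariance properties of reflection equation algebras}, Prog. Theor. Phys. \textbf{89} (1993) 741, \texttt{hep-th/9212007}.

\bibitem{Vl} B. Vlaar, \emph{Boundary transfer matrices and boundary quantum KZ equations}, \texttt{arXiv:1408.3364}.

\end{thebibliography}

\end{document}
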